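# Convex subsets of difference sets and sumsets of convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhowmick, Lund and Roche-Newton constructed convex sets $A$ of size $n$ for which $A-A$ contains a convex set of size $cn^2$. Their proof gives $c\approx0.00028$. We obtain $c>0.12$, which is within a factor $4.2$ of best possible. We also obtain a quadratic bound for all $n$ simultaneously, from one pair of infinite integer sequences of optimal growth.

For $A+A$, where those authors left the problem open with no non-trivial bound, we construct convex subsets of size $\gg n^{4/3}$. We prove that this exponent is optimal among sets $S$ made of $O(\sqrt{|S|})$ monotone runs. The known quadratic constructions all have that form.

## 1. Introduction

A set of reals, listed in increasing order, is *convex* if its gaps (consecutive differences) strictly increase. Let $\mathcal C(B)$ be the size of the largest convex subset of $B$, and put
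$$f_\pm(n)=\max\{\mathcal C(A\pm A): A\subset\mathbb R\text{ convex},\ |A|=n\}.$$
Logarithms are natural, and implied constants are absolute unless indicated.

### Previous results

Answering a question of Hegarty, Ruzsa and Zhelezov [4] constructed sets $B$ with $\mathcal C(B+B)\gg|B|^2$. Their sets $B$ are not convex.

The main theorem of Bhowmick, Lund and Roche-Newton [1] is $f_-(n)\gg n^2$. The proof in the arXiv version gives the constant $151/540000\approx0.00028$. It uses the set $\{i+75i^2/n^2+i^3/n^5:1\le i\le n\}$, which depends on $n$. Every affine copy of this set in $\mathbb Z$ has diameter $\gg n^6$, as its third differences show.

The authors of [1] ask whether their theorem holds for $A+A$, and report that they could prove nothing non-trivial. The trivial bound is $f_+(n)\ge n$.

I know of no later improvement for either problem. Related recent work includes the additively structured convex sets of Bloom, Führer and Roche-Newton [2], and the lower bounds for $|A\pm A|$ of Cushman, Demeter and Wu [3].

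### New results

**Theorem 1.** *Let $\kappa=\frac1{16}\log(4+2\sqrt2)=0.12006\ldots$. Then*
$$\kappa n^2-O(n)\le f_-(n)\le \tfrac12n^2+O(n^{4/3}).$$
*The lower bound is attained by sets $A$ whose finite differences of every order are positive.*

The lower bound improves the constant of [1] by a factor of more than $400$. The upper bound is a quick consequence of a theorem of Schoen [5].

The next theorem removes the dependence of the construction on $n$.

**Theorem 2.** *There are infinite convex sequences of positive integers $(a_n)$ and $(s_N)$, and a constant $c>0$, such that $a_n\asymp n^4$, $s_N\asymp N^2$, and for every $n$,*
$$\{s_N:N\le cn^2\}\subset\{a_1,\dots,a_n\}-\{a_1,\dots,a_n\}.$$

Both growth rates are optimal. A convex set of $N$ integers has diameter at least $\binom N2$. Hence $A\subset\mathbb Z$ and $\mathcal C(A-A)\gg n^2$ force $A$ to have diameter $\gg n^4$.

For sums we need a definition. Let $A=\{a_1<\dots<a_n\}$ and $S=\{s_1<\dots<s_N\}\subset A\pm A$. We say that $S$ *has at most $R$ runs* if we can write $s_z=a_{i_z}\pm a_{j_z}$ and partition $\{1,\dots,N\}$ into at most $R$ intervals, on each of which both $i_z$ and $j_z$ are monotone. Each index may be non-decreasing or non-increasing. The sets in [1] and [4] have $O(n)=O(\sqrt N)$ runs.

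**Theorem 3.** *Let $\ell\ge P\ge2$ and $n\ge50\ell P^2$ be integers. There is a convex set $A$ of size $n$ such that $A+A$ contains a convex set with more than $\ell P^3$ elements and at most $P^2$ runs. In particular, for large $n$,*
$$f_+(n)\ge n^{4/3}/200 .$$

**Theorem 4.** *Let $A$ be convex with $|A|=n$, and let $S\subset A+A$ be convex with at most $R$ runs. Then*
$$|S|\ll n\sqrt{R\log(2R)}+n^{2/3}R\qquad\text{and}\qquad |S|\ll nR^{2/3}.$$

Theorems 3 and 4 match up to logarithmic factors in the following two senses.

**Corollary 5.** *Consider convex sets $S\subset A+A$, where $A$ is convex and $|A|=n$.*

1. *If $4\le R\le(n/50)^{2/3}$, the largest possible size of such an $S$ with at most $R$ runs is $\gg n\sqrt R$ and $\ll n\sqrt{R\log R}$.*
2. *For fixed $C\ge1$, the largest possible size of such an $S$ with at most $C\sqrt{|S|}$ runs is $\gg n^{4/3}$ and $\ll_C n^{4/3}(\log n)^{2/3}$.*

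So the question in [1] has a negative answer for sets of the form used in [1] and [4], and the correct exponent for such sets is $4/3$. The unrestricted question remains open.

### Ideas taken from earlier work

Gluing nearly arithmetic blocks is due to Ruzsa and Zhelezov [4], and Lemma 6 below is an iterated form of their argument. Using the $k$th differences of a convex sequence as the blocks comes from [1]. Joining progressions by solving a congruence, and subdividing gaps to restore convexity, both appear in [2].

The main additional ingredients are the upper envelope in Section 2, the piecewise linear sequence in Section 4, and the step count in Section 5.

## 2. Proof of Theorem 1

### The upper bound

Schoen [5] proved that for every finite convex set $S$ and every real $x$, the equation $s+s'=x$ has $O(|S|^{2/3})$ solutions in $S$. Another proof is in [2].

Let $S\subset A-A$ be convex. Taking $x=0$ gives $|S\cap(-S)|\ll n^{4/3}$. Since $S\cup(-S)\subset A-A$, we get $2|S|\le n^2+O(n^{4/3})$.

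### The lower bound

Let $n$ be large, and put
$$T=\frac{n^2}{16},\qquad \alpha=\frac{2-\sqrt2}8,\qquad\beta=\frac{2+\sqrt2}8 .$$
For a small $\varepsilon>0$ to be chosen later, define
$$a_i=\tfrac12(T+i)^2+\varepsilon2^i\quad(i\in\mathbb Z),\qquad A=\{a_1,\dots,a_n\}.$$
The finite differences of $a_1,\dots,a_n$ of every order are positive, so $A$ is convex. Also
$$a_{i+k}-a_i=k(T+i+k/2)+\varepsilon(2^k-1)2^i.\tag{1}$$
Our convex set will be the pointwise maximum of suitable shifts of these sequences.

**Choice of the values of $k$.** Set $k_0=\lceil\alpha n\rceil+5$ and $k_{j+1}=k_j+t_j$, where $t_j=1$ if $k_j<n/4$ and $t_j=2$ otherwise. Stop at the first index $m$ with $k_m>n/2-10$.

For $0\le j<m$, writing $k=k_j$ and $t=t_j$, we claim that
$$k+\frac kt+\frac{tT}k\le n-5.\tag{2}$$
If $t=1$, then $\alpha n+5\le k<n/4$, and
$$n-2k-\frac Tk=\frac{2(k-\alpha n)(\beta n-k)}k\ge k-\alpha n\ge5.$$
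If $t=2$, then $n/4\le k\le n/2-10$, and
$$n-\frac{3k}2-\frac{2T}k=\frac{3(k-n/6)(n/2-k)}{2k}\ge\frac{n/2-k}2\ge5.$$
This proves (2).

**Choice of the shifts.** With the same notation, let $r_j$ be the least integer for which
$$e_j:=\frac{kr_j}t-T-k-\frac t2\ge1 .$$
Then $e_j<1+k/t$. Since $r_j=tT/k+t+(t/k)(e_j+t/2)$, with $t\le2$ and $k\ge5$, we have
$$\frac{tT}k\le r_j\le\frac{tT}k+4.\tag{3}$$

Put $c_0=0$ and $c_{j+1}=c_j+r_j$. Define affine functions
$$L_j(z)=k_j(T+z-c_j+k_j/2)\qquad(0\le j\le m).$$
Their slopes strictly increase with $j$. The lines $L_j$ and $L_{j+1}$ cross at $z_j=c_{j+1}+e_j$, because
$$L_j(z_j)-L_{j+1}(z_j)=kr_j-t(T+e_j)-kt-t^2/2=0 .$$
By (2) and (3), for $0\le j<m$,
$$z_j-c_{j+1}=e_j\ge1,\qquad z_j-c_j+k_j=e_j+r_j+k_j\le n.\tag{4}$$

**The envelope.** For $z\in\mathbb Z$, let
$$h_j(z)=a_{z-c_j+k_j}-a_{z-c_j},\qquad h(z)=\max_{0\le j\le m}h_j(z).$$
By (1), each $h_j$ is strictly increasing and strictly convex. The same holds for $h$: if $h(z)=h_j(z)$, then $h(z)<h_j(z+1)\le h(z+1)$, and
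$$2h(z)<h_j(z-1)+h_j(z+1)\le h(z-1)+h(z+1).$$
Thus $S=h(I)$ is convex, where $I=\mathbb Z\cap(z_0,z_{m-1})$.

We check that $S\subset A-A$. The set $I$ is finite, and $h_j(z)\to L_j(z)$ as $\varepsilon\to0$. We may therefore choose $\varepsilon$ so that, for every $z\in I$, any $j$ maximising $h_j(z)$ also maximises $L_j(z)$.

Take such $z$ and $j$. Since $z_0<z<z_{m-1}$, we have $L_1(z)>L_0(z)$ and $L_{m-1}(z)>L_m(z)$. Hence $0<j<m$. Comparing $L_j$ with $L_{j-1}$ and $L_{j+1}$ gives $z_{j-1}\le z\le z_j$. By (4),
$$1\le z-c_j<z-c_j+k_j\le n,$$
so $h(z)\in A-A$.

Finally, (3) and the inequality $t/k\ge\log((k+t)/k)$ give
$$|S|\ge\sum_{j=1}^{m-1}r_j-O(n)\ge T\log\frac{k_m}{k_1}-O(n)=\frac{n^2}{16}\log\frac1{2\alpha}-O(n).$$
Since $1/(2\alpha)=4+2\sqrt2$, the theorem follows. ∎

## 3. Proof of Theorem 2

For an interval $J$, write $|J|$ for its length.

**Lemma 6.** *Let $B_1,B_2,\dots$ be finite convex sets. Suppose that the gaps of $B_\nu$ lie in $[g_\nu,G_\nu]$, where $0<g_\nu\le G_\nu<g_{\nu+1}$. Suppose also that there are closed intervals $J_\nu$ satisfying:*

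- *(a) $J_\nu$ lies in the convex hulls of both $B_\nu$ and $B_{\nu+1}$;*
- *(b) $|J_\nu|\,(1/G_\nu-1/g_{\nu+1})\ge4$;*
- *(c) $\max J_\nu+G_{\nu+1}\le\min J_{\nu+1}$.*

*Then there are $u_\nu,v_\nu\in B_\nu$ with $u_\nu\le v_\nu<u_{\nu+1}$ such that $S=\bigcup_\nu(B_\nu\cap[u_\nu,v_\nu])$ is convex. Every gap of $S$ to the left of $v_\nu$ is at most $G_\nu$.*

*Proof.* By (a), $J_\nu$ contains at least $|J_\nu|/G_\nu-1$ points of $B_\nu$. It contains at most $|J_\nu|/g_{\nu+1}+1$ points of $B_{\nu+1}$. By (b), the first count exceeds the second by at least $2$.

Hence some two consecutive points $v_\nu<v_\nu^+$ of $B_\nu\cap J_\nu$ have no point of $B_{\nu+1}$ strictly between them. By (a), there are consecutive points $u_{\nu+1}^-<u_{\nu+1}$ of $B_{\nu+1}$ with
$$u_{\nu+1}^-\le v_\nu<v_\nu^+\le u_{\nu+1}.\tag{5}$$
Put $u_1=\min B_1$. By (c), $u_{\nu+1}\le v_\nu+G_{\nu+1}\le v_{\nu+1}$.

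Let $s\in B_\nu\cap[u_\nu,v_\nu]$ with $s\ne u_1$. Then $s$ has a neighbour on each side in $B_\nu$. By (5), its left gap in $S$ is at most its left gap in $B_\nu$, and its right gap in $S$ is at least its right gap in $B_\nu$. Both conclusions follow. ∎

Below, $m$ ranges over $m_0,2m_0,4m_0,\dots$, where $m_0$ is a sufficiently large fixed power of $2$.

**The sequence $(a_n)$.** For integers $e$, define
$$F_m(e)=\begin{cases}\dfrac{m^3}{256}e+me^2,&-17m\le e\le0,\\[2mm] \dfrac{m^3}{256}e+(m+1)e^2+18m^2e,&0\le e\le m.\end{cases}$$
The $18m$ consecutive differences of $F_m$ are strictly increasing integers, each equal to $m^3/256+O(m^2)$.

Concatenate these lists of differences for $m=m_0,2m_0,\dots$. The resulting list is positive and strictly increasing. Take it as the list of gaps of $(a_n)$, with $a_1=1$.

The gaps of scale $m$ have size $\asymp m^3$ and indices $\asymp m$. Thus $a_n\asymp n^4$. Moreover, $\{a_1,\dots,a_{36m}\}$ contains a translate of the image of $F_m$.

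**The blocks.** For $m\le k\le17m$ and $0\le i\le m$,
$$F_m(i)-F_m(i-k)=\sigma_m(k)+(18m^2+2mk)i+i^2,\qquad \sigma_m(k):=\frac{m^3k}{256}-mk^2 .$$
For fixed $m$ and $k$, these numbers form a convex set $B_{m,k}$ with minimum $\sigma_m(k)$. Its gaps lie between $g=18m^2+2mk$ and $G=g+2m$, and
$$20m^2\le g<G\le53m^2.\tag{6}$$
In particular its diameter lies between $20m^3$ and $53m^3$.

Let $\tau=2^{11}$. Along the progression $k=m,m+\tau,\dots,17m$, the increments of $\sigma_m$ are
$$8m^3-m\tau(2k+\tau)\in[7m^3,8m^3].$$
Up to errors $O(m^3)$, the three numbers $\sigma_m(m)$, $\sigma_{2m}(2m)$ and $\sigma_m(17m)$ equal $m^4/256$, $16m^4/256$ and $17m^4/256$ respectively.

Keep those $k$ in the progression for which $\sigma_m(k)\le\sigma_{2m}(2m)-4m^3$. They form a non-empty proper initial segment of the progression.

List the kept blocks as $B_1,B_2,\dots$, ordered first by $m$ and then by $k$. Put $b_\nu=\min B_\nu$. If $B_\nu$ has scale $m$, then
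$$4m^3\le b_{\nu+1}-b_\nu\le12m^3.\tag{7}$$
This includes the case where $B_{\nu+1}$ has scale $2m$. Set $J_\nu=[b_{\nu+1},b_{\nu+1}+3m^3]$.

**The hypotheses of Lemma 6.** Condition (a) follows from (7), since both blocks have diameter at least $20m^3$. Condition (c) holds because $G_{\nu+1}\le212m^2\le m^3$ and $b_{\nu+2}-b_{\nu+1}\ge4m^3$.

For (b), first suppose that both blocks have scale $m$. Then $g_{\nu+1}-G_\nu=2m(\tau-1)$, so by (6),
$$|J_\nu|\Big(\frac1{G_\nu}-\frac1{g_{\nu+1}}\Big)\ge\frac{6\cdot2047}{53^2}>4 .$$
If the scale changes, then $G_\nu\le53m^2$ and $g_{\nu+1}\ge80m^2$. The same quantity is then at least $3m(1/53-1/80)>4$.

**Growth.** Let $S=\{s_1<s_2<\cdots\}$ be given by Lemma 6. Suppose that $s_N$ is taken from a block of scale $m$, so that $s_N\asymp m^4$.

The $N-1$ preceding gaps are distinct positive integers, each at most $53m^2$. Hence $N-1\le53m^2$ and $s_N\le s_1+53m^2N$. It follows that $N\asymp m^2$, and so $s_N\asymp N^2$.

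Finally, $s_N=a_i-a_j$ with $i,j\le36m\ll\sqrt N$. This gives the required inclusion. ∎

## 4. Proof of Theorem 3

We use a sequence $y_j$ whose gaps change only once every $\ell$ steps. A long initial part of $-y_j$ can then be placed in a small convex set, and this turns differences into sums.

Put $K=P^2$, $L=\ell P$ and $M=6P^3$. Note that $K\le L$. Define
$$y_0=0,\qquad y_{j+1}-y_j=M+\lfloor j/\ell\rfloor\quad(j\ge0).$$
For integers $i,k\ge0$, induction on $i$ gives
$$b_k(i):=y_{i+k\ell}-y_i=y_{k\ell}+ki.\tag{8}$$

**Step 1: the set $A$.** Let $A_0$ consist of the following points:

- the points $y_j$ for $0\le j\le2K\ell+9L$;
- for each $0\le i<9L$, the points dividing $[-y_{i+1},-y_i]$ into $\lfloor i/\ell\rfloor+1$ equal parts, endpoints included.

If $h=\lfloor i/\ell\rfloor$, these parts have length
$$\frac{M+h}{h+1}=1+\frac{M-1}{h+1}.$$
As we move right towards $0$, the value of $h$ does not increase. So these lengths do not decrease, and the last is $M$. To the right of $0$, the gaps start at $M$ and do not decrease. Thus the gaps of $A_0$ are non-decreasing. Since $P\ge 2$,
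$$|A_0|=1+2\ell P^2+9\ell P+\ell\,\frac{9P(9P+1)}2\le50\ell P^2 .$$

Let $\varphi(x)=x+\varepsilon x^2$, with $\varepsilon>0$ so small that $\varphi$ is strictly increasing on the convex hull of $A_0$. For consecutive points $x<x'<x''$ of $A_0$,
$$\varphi(x)+\varphi(x'')>2\varphi\Big(\frac{x+x''}2\Big)\ge2\varphi(x').$$
Hence $\varphi(A_0)$ is convex. Append points with larger and larger gaps to obtain a convex set $A$ of size exactly $n$.

**Step 2: joining the progressions.** For $K\le k<2K$, put
$$D_k=y_{(k+1)\ell}-y_{k\ell}=\ell(M+k),\qquad r_k=\lceil D_k/k\rceil .$$
Since $3L<\ell M/k\le6L$ and $\ell\le L$, we have $3L\le r_k\le7L$. Define
$$u_K=0,\qquad u_{k+1}=kr_k-D_k,\qquad v_k=u_{k+1}+r_k.$$
Then $0\le u_{k+1}<k<2L$. Therefore
$$0\le u_k<2L,\qquad3L\le v_k<9L.\tag{9}$$
By (8),
$$b_k(v_k)=y_{k\ell}+ku_{k+1}+kr_k=y_{(k+1)\ell}+(k+1)u_{k+1}=b_{k+1}(u_{k+1}).$$

So the set
$$S_0=\{b_k(i):K\le k<2K,\ u_k\le i\le v_k\}$$
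is a chain of arithmetic progressions with differences $K,K+1,\dots,2K-1$. Each progression ends where the next begins, and we call these common points *junctions*. By (9), each progression has more than $L$ gaps. Hence $|S_0|>KL=\ell P^3$.

**Step 3: strict convexity.** For each pair $(k,i)$ used in $S_0$, both $y_{i+k\ell}$ and $-y_i$ belong to $A_0$, by (9). Thus
$$\tilde b_k(i):=\varphi(y_{i+k\ell})+\varphi(-y_i)=b_k(i)+\varepsilon\,(y_{i+k\ell}^2+y_i^2)\in A+A .$$
The sequence $\tilde b_k(i)$ is strictly convex in $i$, because
$$y_{j-1}^2+y_{j+1}^2>\tfrac12(y_{j-1}+y_{j+1})^2\ge2y_j^2 .$$

Replace each $s=b_k(i)\in S_0$ by $\tilde s=\tilde b_k(i)$. At a junction there are two candidate values, and we choose the **larger**. For small $\varepsilon$ this replacement preserves the order. Let $S\subset A+A$ be the resulting set.

Let $s^-<s<s^+$ be consecutive in $S_0$. If $s$ is a junction, then $s^-+s^+-2s=1$. This second difference stays positive when $\varepsilon$ is small enough.

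Otherwise $s=b_k(i)$ with $u_k<i<v_k$. Since we chose the larger value at junctions,
$$2\tilde s=2\tilde b_k(i)<\tilde b_k(i-1)+\tilde b_k(i+1)\le\tilde s^-+\tilde s^+ .$$
So $S$ is convex. Along each progression one summand increases and the other decreases, so $S$ has at most $K=P^2$ runs.

For the last assertion, take $\ell=P=\lfloor(n/50)^{1/3}\rfloor$ and note that $50^{4/3}<185$. ∎

## 5. Proofs of Theorem 4 and Corollary 5

Let $S=\{s_1<\dots<s_N\}$, with $s_z=a_{i_z}+a_{j_z}$ and at most $R$ runs. We may assume that $R$ is an integer and $1\le R\le N\le n^2$. Put $d_t=a_{t+1}-a_t$.

Call $z$ a *step* if $z$ and $z+1$ lie in the same run. Its *type* is $(i_{z+1}-i_z,\ j_{z+1}-j_z)$. There are at least $N-R$ steps. The type of every step has a positive coordinate, since $s_{z+1}>s_z$.

**Claim 1.** *At most $2n$ steps have both coordinates positive.*

For such a step, choose $t$ with $2a_t\le s_z<2a_{t+1}$. Then $t\le\max(i_z,j_z)$, so
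$$s_{z+1}-s_z\ge d_{i_z}+d_{j_z}>d_t .$$
The points $s_z$ arising in this way from a given $t$ are therefore more than $d_t$ apart. They lie in an interval of length $2d_t$, so there are at most two of them. This proves the claim.

**Claim 2.** *For $u\ge1$ and $w\ge0$, at most $\min(n,\ n/u+R)$ steps have type $(u,-w)$. The same holds for type $(-w,u)$.*

For a step of type $(u,-w)$ starting at $(i,j)$, the gap of $S$ is
$$(a_{i+u}-a_i)-(a_j-a_{j-w}).$$
Since $A$ is convex, this expression is increasing in $i$ and non-increasing in $j$.

Let $z<z'$ be two steps of this type, and suppose that $i_{z'}\le i_z$. Since $s_{z'}>s_z$, we must have $j_{z'}>j_z$. The gap at $z'$ is then at most the gap at $z$, contradicting the convexity of $S$.

So if $z_1<\dots<z_h$ are all the steps of this type, then $i_{z_1}<\dots<i_{z_h}$. In particular $h\le n$.

If $z_q$ and $z_{q+1}$ lie in the same run, monotonicity gives the stronger inequality
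$$i_{z_{q+1}}\ge i_{z_q+1}=i_{z_q}+u .$$
This applies to at least $h-R$ values of $q$, so $(h-R)u\le n$. The type $(-w,u)$ is symmetric, and the claim is proved.

**Completing the count.** Within one run, each index has total variation less than $n$. So for any integer $H\ge1$, at most $2nR/H$ steps have a coordinate of absolute value greater than $H$. Together with the two claims, this gives
$$N\le R+2n+\frac{2nR}H+2(H+1)\sum_{u=1}^H\min\Big(n,\frac nu+R\Big).\tag{10}$$

Bounding the minimum by $n$ and taking $H=\lceil R^{1/3}\rceil$ gives $N\ll nR^{2/3}$.

Bounding the minimum by $n/u+R$ gives
$$N\ll \frac{nR}H+nH\log(2H)+RH^2 .$$
Taking $H=\big\lceil\min\big(\sqrt{R/\log(2R)},\ n^{1/3}\big)\big\rceil$ yields $N\ll n\sqrt{R\log(2R)}+n^{2/3}R$. ∎

*Proof of Corollary 5.* In part 1 we have $n^{2/3}R\le n\sqrt R$, so Theorem 4 gives the upper bound. For the lower bound, apply Theorem 3 with $P=\lfloor\sqrt R\rfloor$ and $\ell=\lfloor n/(50P^2)\rfloor\ge P$.

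For the lower bound in part 2, apply Theorem 3 with $\ell=P=\lfloor(n/50)^{1/3}\rfloor$. The resulting set has more than $P^4$ elements and at most $P^2$ runs. For the upper bound, Theorem 4 gives
$$N\ll_C nN^{1/4}(\log n)^{1/2}+n^{2/3}N^{1/2},$$
which implies $N\ll_C n^{4/3}(\log n)^{2/3}$. ∎

## 6. What remains open

The best constant for differences lies between $0.12006\ldots$ and $1/2$, and is not determined here.

Whether $f_+(n)\gg n^2$ is also not settled. By Theorem 4, a quadratic example would need $\gg n^{3/2}$ runs, compared with $O(n)$ in [1] and [4].

An unconditional power saving would have to use more than the fact that many elements of $S$ lie in $A+A$. Indeed, the sets $A=\{-\log x:1\le x\le n\}$ and $S=\{-\log z:1\le z\le n^2\}$, with $x$ and $z$ integers, are both convex. By the divisor bound, $|S\cap(A+A)|=n^{2-o(1)}$.

## References

1. K. Bhowmick, B. Lund and O. Roche-Newton, *Large convex sets in difference sets*, Mathematika 70 (2024), e12263; arXiv:2309.07527.
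2. T. F. Bloom, J. Führer and O. Roche-Newton, *Additive structure in convex sets*, Combinatorica 46 (2026), article 7; arXiv:2509.01568.
3. A. Cushman, C. Demeter and S. Wu, *Near optimal three-fold additive energy bound for points on convex curves*, arXiv:2608.12316.
4. I. Z. Ruzsa and D. Zhelezov, *Convex sequences may have thin additive bases*, Mosc. J. Comb. Number Theory 8 (2019), 43–46; arXiv:1708.04901.
5. T. Schoen, *On convolutions of convex sets and related problems*, Canad. Math. Bull. 57 (2014), 877–883.
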